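# A short proof of the honeycomb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hales's theorem that no division of the plane into cells of equal area has less perimeter than the regular hexagonal tiling. The cells may be curved, disconnected, or separated by gaps. The proof needs no existence or regularity theory for minimizers, and its arithmetic can be checked by hand.

## 1. Introduction

The belief that hexagonal cells are the most economical is recorded by Varro and by Pappus. L. Fejes Tóth justified it for convex cells in 1943 [FT43]. His argument has two ingredients: regular polygons are the best polygons with a given number of sides, and by Euler's formula a cell has on average at most six sides. Curved walls defeat this argument, because a cell can gain by bulging into its neighbors. Morgan gave precise formulations of the general problem [M99], and Hales solved it in 1999 [H].

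Hales charges each cell for the signed area between its edges and their chords. The charges of adjacent cells cancel, and the theorem reduces to an inequality for a single cell. His proof of that inequality truncates the charges, deforms the edges to circular arcs, and covers the possible parameters with five different lower bounds. It ends with a separate variational argument, Taylor estimates and numerical checks on a grid. The later treatments known to me, namely the exposition [M00, Chapter 15] and the refinements [HM], [CM], [CDM], rest on the same inequality.

Our proof keeps the charges and replaces this analysis with two observations. Put $\lambda=\sqrt[4]{12}$.

First, in a smallest counterexample no edge is longer than $\lambda$, since a longer edge could be deleted.

Second, a curve of length $\ell$, with chord of length $c$, encloses with that chord a signed area $x$ satisfying $12x^2\le \ell^2(\ell^2-c^2)$. This is an instance of the Cauchy–Schwarz inequality. Since $12=\lambda^4$, an edge of length at most $\lambda$ therefore satisfies
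$$\ell^2\ge c^2+\lambda^2x^2 .$$

Now take a six-sided cell of area $1$, perimeter $L$ and total charge $X=\sum x$. Its chords form a hexagon of area $1-X$. The triangle inequality and the isoperimetric inequality for hexagons give
$$L^2\ \ge\ 4\lambda^2(1-X)+\lambda^2X^2\ =\ \lambda^2(2-X)^2 .$$
This is exactly the sharp estimate required, and it settles the hardest case of [H]. The same formula leads to short estimates for every other number of sides.

**What is borrowed.** The use of Euler's formula is Fejes Tóth's. The charges, the weight $\min(1,\operatorname{area})$ and the general form of Theorem 4 are Hales's. He also deletes edges, in order to eliminate small cells [H, Remark 2.7]; here deletion is used to bound the length of every edge. Lemma 2.1 is a version of Morgan's truncation argument [M99, 2.1]. Outer edges are controlled by Dido's inequality, as in [HM]. No result of these papers is assumed.

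Besides elementary facts about embedded graphs, we use the classical isoperimetric inequalities for curves and for convex polygons. To pass to arbitrary measurable cells in Theorem 1-B, and only there, we also use approximation by polygonal partitions.

## 2. Statement of the theorem

Let $\pi_N=N\tan(\pi/N)$ for $N\ge3$. Then $\pi_6=\lambda^2$, and a regular hexagon of area $1$ has perimeter $2\lambda$. Write $B_r$ for the open disk of radius $r$ about the origin, $\mathcal H^1$ for length, and
$$\alpha(R)=\min(1,\operatorname{area}(R)).$$

The edges of a *graph* are rectifiable simple arcs or simple loops that meet only at their endpoints, which are the vertices. The *faces* are the components of the complement. The total length of a graph $\Gamma$ is $\operatorname{perim}(\Gamma)$.

**Theorem 1-A (honeycomb theorem).** *Suppose that a locally finite graph in the plane has at least one bounded face, and that each bounded face has area at most $1$. If $C$ is the union of the bounded faces, then*
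$$\limsup_{r\to\infty}\frac{\mathcal H^1(\partial C\cap B_r)}{\operatorname{area}(C\cap B_r)}\ \ge\ \lambda .$$
*The tiling by regular hexagons of area $1$ gives equality.*

The numerator includes no part of the circle $\partial B_r$. Including such parts would only increase it.

The second form allows measurable cells. A bounded set $R$ has rectifiable current boundary exactly when it has finite perimeter, and that current is carried by the reduced boundary $\partial^*R$.

**Theorem 1-B (general cells).** *Let $R_1,R_2,\dots$ be disjoint sets of finite perimeter in a compact subset of the plane, not all of area zero. Then*
$$\mathcal H^1\Big(\bigcup_i\partial^*R_i\Big)\ >\ \lambda\sum_i\alpha(R_i).$$

These statements contain Theorems 1-A, 1-B and 2 of [H]. Both follow from an inequality for finite graphs. Let $A(\Gamma)$ be the sum of $\alpha(F)$ over the bounded faces $F$ of $\Gamma$, and set
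$$f(A)=\lambda A+\tfrac15\min(1,A).$$

**Theorem 2 (finite version).** *Every finite graph $\Gamma$ in the plane satisfies $\operatorname{perim}(\Gamma)\ge f(A(\Gamma))$.*

The second term of $f$ serves only to keep Theorem 1-B strict after a passage to the limit.

We also recover the uniqueness theorem [H, Theorem 3], without its lower bounds on the areas.

**Theorem 3 (torus version).** *Let $\Gamma$ be a finite graph on a flat torus $\mathbb R^2/\Lambda$, with simply connected faces. Then*
$$\operatorname{perim}(\Gamma)\ge\lambda\sum_F\alpha(F),$$
*with equality exactly when all faces are regular hexagons of area $1$.*

**Lemma 2.1.** *Theorem 1-A follows from Theorem 2.*

*Proof.* Put $p(r)=\mathcal H^1(\partial C\cap B_r)$ and $a(r)=\operatorname{area}(C\cap B_r)$. The function $a$ is locally Lipschitz and eventually positive. The graph has locally finite length, so for almost every $r$ the circle $\partial B_r$ meets it in a finite set. Also $a'(r)=\mathcal H^1(C\cap\partial B_r)$ for almost every $r$.

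For such $r$, the closure of $(\partial C\cap B_r)\cup(C\cap\partial B_r)$ is a finite graph. Each component of $C\cap B_r$ is one of its faces and has area at most $1$. By Theorem 2,
$$p(r)+a'(r)\ge\lambda a(r).$$
If $\limsup p/a<\lambda$, then $a'\ge\varepsilon a$ for some $\varepsilon>0$ and almost all large $r$. Thus $a$ grows exponentially, contradicting $a(r)\le\pi r^2$.

In the hexagonal tiling each edge is shared by two cells of perimeter $2\lambda$, so $p(r)=\lambda\pi r^2+O(r)$. ∎

**Lemma 2.2.** *Theorem 1-B follows from Theorem 2.*

*Proof.* We use the density theorem of Braides, Conti and Garroni [BCG, Section 2] in the following form.

> Let a disk $Q$ be partitioned into finitely many sets $R_0,\dots,R_n$ of finite perimeter. There are partitions $R_0^j,\dots,R_n^j$ of $Q$, whose interfaces are finite unions of segments, such that $\operatorname{area}(R_i^j\triangle R_i)\to0$ for each $i$, and the total length of the interfaces in $Q$ tends to $\mathcal H^1(Q\cap\bigcup_{i=0}^n\partial^*R_i)$.

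Choose $\rho$ so that all the cells lie in $B_\rho$. Fix $n$, and apply this with $Q=B_{\rho+1}$ and $R_0=Q\setminus(R_1\cup\dots\cup R_n)$. Up to a set of length zero, $Q\cap\partial^*R_0$ lies in $\bigcup_{i=1}^n\partial^*R_i$.

Let $U_j=R_1^j\cup\dots\cup R_n^j$. Since $\operatorname{area}(U_j\setminus B_\rho)\to0$, there are radii $r_j\in(\rho,\rho+1)$ for which the arcs $U_j\cap\partial B_{r_j}$ have total length tending to $0$. These arcs and the interfaces inside $B_{r_j}$ form a finite graph $\Gamma_j$.

For $i\ge1$, the set $R_i^j\cap B_{r_j}$ is a union of bounded faces of $\Gamma_j$, up to area zero. As $\alpha$ is subadditive,
$$A(\Gamma_j)\ge\sum_{i=1}^n\alpha(R_i^j\cap B_{r_j}).$$
Apply Theorem 2 to $\Gamma_j$, let $j\to\infty$, and then let $n\to\infty$. The result is
$$\mathcal H^1\Big(\bigcup_{i\ge1}\partial^*R_i\Big)\ge f\Big(\sum_{i\ge1}\alpha(R_i)\Big).$$
The sum is finite and positive, so the strict inequality follows. ∎

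## 3. Honeycombs with short edges

The *signed area* of a closed rectifiable curve $(u(s),v(s))$ is $\int u\,dv$. If the curve has length $L$ and signed area $S$, the isoperimetric inequality states that
$$L^2\ge4\pi|S|. \tag{3.1}$$
For $L>0$, equality holds only for a circle traversed once. The curve need not be simple; see Hurwitz's proof in [O, §1].

Each bounded face of a finite connected plane graph has a closed boundary walk, which we direct so that the face lies on its left. The signed area of this walk is the area of the face.

**Lemma 3.1.** *Suppose that Theorem 2 is false, and let $\Gamma$ be a counterexample with the fewest edges. Then $\Gamma$ is connected, its vertices have degree at least $3$, and each edge on the boundary of a bounded face $F$ has length at most $\lambda\alpha(F)$.*

*Proof.* Write $A=A(\Gamma)$.

The bounded faces of $\Gamma$ correspond bijectively to the bounded faces of its components $\Gamma_k$: from each of the latter, remove whatever is nested inside it. Hence $A\le\sum A(\Gamma_k)$. Since $f$ is increasing and subadditive, some $\Gamma_k$ is a counterexample. So $\Gamma$ is connected.

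An edge with the same face on both sides could be deleted without changing $A$. So there is no such edge, and no vertex of degree $1$. The walk around the outside of $\Gamma$ therefore has length at most $\operatorname{perim}(\Gamma)$. It encloses area at least $A$, so $\operatorname{perim}(\Gamma)\ge2\sqrt{\pi A}$. If $A\le2$, this is at least $\sqrt{2\pi}\,A\ge(\lambda+\frac15)A\ge f(A)$. Thus $A>2$.

In particular $\Gamma$ is not a single loop. A vertex of degree $2$ would then join two different edges, which could be counted as one. So all degrees are at least $3$.

Finally, delete an edge of length $\ell$ from the boundary of a bounded face $F$. The face on the other side absorbs $F$, so $A$ drops by at most $\alpha(F)$ and remains greater than $1$. The smaller graph satisfies Theorem 2, whence
$$\lambda(A-\alpha(F))+\tfrac15\ \le\ \operatorname{perim}(\Gamma)-\ell\ <\ \lambda A+\tfrac15-\ell .$$
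Therefore $\ell<\lambda\alpha(F)$. ∎

## 4. A hexagonal isoperimetric inequality for short edges

For a directed rectifiable curve $e$, let $\ell(e)$ be its length and $c(e)$ the length of its chord. Let $x(e)$ be the signed area of the closed curve that follows $e$ and returns along the chord. Reversing $e$ changes the sign of $x(e)$.

Reflect $e$ in a line through its endpoints. Following $e$ and returning along the mirror image gives a closed curve of length $2\ell(e)$ and signed area $2x(e)$. Thus (3.1) yields Dido's inequality $|x(e)|\le\ell(e)^2/(2\pi)$. In particular,
$$\lambda|x(e)|\ \le\ \frac{\sqrt3}{\pi}\,\ell(e)\ \le\ 0.552\,\ell(e)\qquad\text{if }\ell(e)\le\lambda. \tag{4.1}$$

Let $P$ be a closed rectifiable curve of positive signed area, divided into $N\ge1$ consecutive arcs, called its edges. Put
$$L=\sum_e\ell(e),\qquad X=\sum_e x(e),\qquad \alpha=\min(1,\operatorname{area}(P)).$$

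**Theorem 4 (hexagonal inequality for short edges).** *If every edge of $P$ has length at most $\lambda\alpha$, then*
$$L+\lambda X\ \ge\ 2\lambda\alpha+\frac{\lambda}{23}(6-N).$$
*Equality holds only if $P$ is a regular hexagon of area $1$.*

This takes the place of [H, Theorem 4], which has different hypotheses, truncated charges and a different coefficient of $6-N$. We prove it in Sections 5 and 6, after drawing its consequences.

**Lemma 4.1.** *Theorem 2 follows from Theorem 4.*

*Proof.* Let $\Gamma$ be the counterexample of Lemma 3.1, with $V$ vertices, $E$ edges and $n$ bounded faces. Theorem 4 applies to the boundary walk of each bounded face. From $V-E+n=1$ and $3V\le2E$ we get $2E\le6n-6$. Summing over the bounded faces,
$$\sum(6-N)\ge6n-2E\ge6 .$$

Now sum $L+\lambda X$ over these faces. An edge between two bounded faces is traversed once in each direction, and contributes $2\ell(e)$. An outer edge contributes $\ell(e)+\lambda x(e)$, which is at most $2\ell(e)$ by (4.1). Hence
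$$2\operatorname{perim}(\Gamma)\ \ge\ 2\lambda A(\Gamma)+\frac{6\lambda}{23}.$$
Since $3\lambda/23>1/5$, the graph $\Gamma$ is not a counterexample. ∎

**Lemma 4.2.** *Theorem 3 follows from Theorems 2 and 4.*

*Proof.* Let $\Gamma$ be any finite graph on the torus, and lift it to a periodic graph in the plane. Choose one face from each $\Lambda$-orbit of bounded faces, and let $A$ be the sum of $\alpha$ over the chosen faces. Translate these faces by the vectors in an $m\times m$ block of $\Lambda$. The boundaries of the translates form a finite graph of length at most $(m+O(1))^2\operatorname{perim}(\Gamma)$. By Theorem 2 this length is at least $\lambda m^2A$. Letting $m\to\infty$ gives
$$\operatorname{perim}(\Gamma)\ge\lambda A. \tag{4.2}$$
A simply connected face lifts to bounded faces of the same area, so (4.2) contains the inequality of Theorem 3.

Suppose that the faces are simply connected and that equality holds. There is no vertex of degree $1$, since deleting its edge would violate (4.2). Erase the vertices of degree $2$ by joining their edges.

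If an edge $e$ of a face $F$ is deleted, each lift of any other face is unchanged or absorbs one lift of $F$. So $A$ drops by at most $\alpha(F)$, and (4.2) for the smaller graph gives $\ell(e)\le\lambda\alpha(F)$. Theorem 4 therefore applies to a lift of each face of $\Gamma$.

Euler's formula on the torus, with $3V\le2E$, gives $\sum(6-N)\ge0$. The charges cancel in pairs, so
$$2\lambda A=2\operatorname{perim}(\Gamma)=\sum(L+\lambda X)\ \ge\ 2\lambda A+\frac{\lambda}{23}\sum(6-N)\ \ge\ 2\lambda A .$$
Every face thus gives equality in Theorem 4, and is a regular hexagon of area $1$. The converse is immediate. ∎

## 5. A lower bound on the perimeter

**Polygons.** A closed polygon with $N\ge3$ sides, perimeter $L_0$ and signed area $S>0$ satisfies
$$L_0^2\ge4\pi_NS, \tag{5.1}$$
with equality only for the regular $N$-gon.

For convex polygons this is classical [FT64]. We recall Steiner's reduction to that case, since our polygons may cross themselves. Sides of length zero can be discarded, because $\pi_N$ decreases with $N$. As $S>0$, each side is shorter than the sum of the others. So there is a convex polygon, inscribed in a circle, with the same side lengths in the same order. Let $S'$ be its area. Replace each side of the given polygon by a copy of the corresponding arc of the circle. The resulting curve has the length of the circle, and its signed area is the area of the disk plus $S-S'$. By (3.1), $S\le S'$, with equality only if the two polygons are congruent.

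**Chords.** The next lemma measures the length that an edge spends by bulging.

**Lemma 5.1.** *Let $e$ be a rectifiable curve, with $\ell=\ell(e)$, $c=c(e)$ and $x=x(e)$. Then*
$$12x^2\le\ell^2(\ell^2-c^2),$$
*with equality only if $e$ is a segment.*

*Proof.* We may assume $\ell>0$. Parametrize $e$ by arc length as $(u(s),v(s))$, for $|s|\le\ell/2$. Choose the coordinates so that both endpoints lie on the line $v=0$ and $u(0)=0$. Then
$$x=\int uv'\,ds,\qquad |u(s)|\le|s|,\qquad \Big|\int u'\,ds\Big|=c .$$
Two applications of the Cauchy–Schwarz inequality give
$$x^2\ \le\ \int u^2\,ds\int(1-u'^2)\,ds\ \le\ \frac{\ell^3}{12}\Big(\ell-\frac{c^2}{\ell}\Big).$$

If $x\ne0$, then $|u'|<1$ on a set of positive measure. In that case $|u(s)|<|s|$ near one endpoint, and the inequality is strict. If $x=0$, equality means that $\ell=c$. ∎

Now let $P$ be as in Theorem 4, and set
$$t=L/\lambda,\qquad y=\alpha-X,\qquad q=q_N=\pi_N/\pi_6\quad(N\ge3).$$

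**Proposition 5.2.** *If $y>0$, then $N\ge3$ and*
$$t^2\ \ge\ 4qy+(\alpha-y)^2. \tag{5.2}$$
*Equality requires every edge to be a segment.*

*Proof.* The chords of the edges form a closed polygon of signed area $\operatorname{area}(P)-X\ge y>0$. Hence $N\ge3$, and (5.1) gives $\big(\sum c(e)\big)^2\ge4\lambda^2qy$.

Since $\ell(e)\le\lambda$ and $12=\lambda^4$, Lemma 5.1 gives $\ell(e)^2\ge c(e)^2+\lambda^2x(e)^2$, with equality only for a segment. By the triangle inequality for the plane vectors $(c(e),\lambda x(e))$,
$$L^2\ \ge\ \Big(\sum c(e)\Big)^2+\lambda^2X^2\ \ge\ \lambda^2(4qy+X^2).$$
As $X=\alpha-y$, this is (5.2). ∎

## 6. Proof of the hexagonal inequality

Put
$$\Delta=t+X-2\alpha=t-\alpha-y .$$
We must show that $\Delta\ge(6-N)/23$. Since $\pi/\pi_6>0.95^2$, the isoperimetric inequality gives
$$t\ge1.9\sqrt\alpha . \tag{6.1}$$
When $y>0$, Proposition 5.2 gives
$$2t\Delta\ \ge\ 2t\Delta-\Delta^2\ =\ t^2-(\alpha+y)^2\ \ge\ 4(q-\alpha)y\ \ge\ 4(q-1)y. \tag{6.2}$$
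It remains to bound $y/t$ from above when $N>6$, and from below when $N<6$. We need the values
$$q_3=1.5,\qquad q_4=1.1547\ldots,\qquad q_5=1.0486\ldots,\qquad q_7=0.9731\ldots$$

If $N\ge6$ and $y\le0$, then $\Delta\ge t-\alpha>0$ by (6.1), and the theorem holds strictly. So we assume $y>0$ in the first two cases.

**Case I: $N=6$.** Here $q=1$, and (6.2) says that $\Delta\ge0$.

If $\Delta=0$, then (6.2) forces $\alpha=1$ and equality in (5.2). The edges are then segments, so $X=0$ and $L=2\lambda$. Since $P$ has area at least $1$, the equality case of (5.1) shows that it is a regular hexagon of area $1$.

**Case II: $N\ge7$.** Now $0.95^2<\pi/\pi_6<q<1$. Since $\alpha\le1$, (5.2) gives
$$t^2\ge q\big(4\alpha y+(\alpha-y)^2\big)=q(\alpha+y)^2,$$
so $y+\alpha\le t/0.95$. By (4.1), $y-\alpha=-X\le0.552\,t$. Adding these gives $2y\le1.61\,t$.

The function $N\tan(\pi/N)$ is convex, being a series in $N^{-2}$ with positive coefficients. Hence
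$$1-q\le(N-6)(1-q_7)\le0.027\,(N-6).$$
By (6.2),
$$\Delta\ \ge\ -1.61\cdot0.027\,(N-6)\ >\ -\frac{N-6}{23},$$
because $1.61\cdot0.027\cdot23=0.99981$.

**Case III: $N\le5$.** Put $\delta=(6-N)/23$, and suppose that $\Delta\le\delta$.

The edges are short, so $t\le5\alpha$. With (6.1), this gives $\sqrt\alpha\ge0.38>\delta$. Thus $(1-\sqrt\alpha)(\sqrt\alpha-\delta)\ge0$, that is, $\alpha+\delta\le(1+\delta)\sqrt\alpha$. Using (6.1) again,
$$y\ \ge\ t-\alpha-\delta\ \ge\ t-(1+\delta)\sqrt\alpha\ \ge\ \frac{0.9-\delta}{1.9}\,t\ >\ 0 .$$
So $N\ge3$ by Proposition 5.2, and (6.2) gives
$$q-1\ \le\ \frac{t\delta}{2y}\ \le\ \frac{0.95\,\delta}{0.9-\delta}.$$
For $N=3,4,5$, the right side is less than $0.17$, $0.11$, $0.0483$ respectively. The left side is at least $0.5$, $0.15$, $0.0486$ respectively. This contradiction shows that $\Delta>\delta$.

This proves Theorem 4, and with it Theorems 2, 1-A, 1-B and 3. ∎
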